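\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\May}{R_{\mathrm{May}}}
\newcommand{\Vir}{R_{\mathrm{vir}}}
\title{On the radii of convergence of the virial and Mayer series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The pressure of a classical gas can be expanded in powers of the activity (the Mayer series) or in powers of the density (the virial series). For a repulsive pair potential, the convergence of the Mayer series is limited by a singularity at a negative activity. It has been conjectured that the radius of convergence of the virial series is always at least as large. This has been verified in some solvable models, but the general estimates fall short of it.

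We prove the conjecture, with strict inequality, for every non-negative, translation invariant pair potential with integrable Mayer function, in every dimension. The main tool is the method of convex trapping regions, which Bencs, Csikv\'ari, Srivastava and Vondr\'ak used to find zero-free regions for the independence polynomial. It lets us move the contour in Lagrange's inversion formula out of the disk of convergence of the Mayer series, in both half planes.
\end{abstract}

\section{Introduction}

A repulsive gas in $\R^d$ is given by an even measurable pair potential $\Phi:\R^d\to[0,\infty]$, into which we absorb the inverse temperature. We write
\[
f:=1-e^{-\Phi},\qquad C:=\int_{\R^d}f,
\]
and assume $0<C<\infty$. Hard spheres are the basic example. At small activity $z$, the pressure and the density are given by the \emph{Mayer series} $p(z)=\sum b_nz^n$ and $\rho(z)=zp'(z)$. Eliminating $z$ gives the equation of state as the \emph{virial series} $p=\sum B_n\rho^n$. Let $\May$ and $\Vir$ be the two radii of convergence. The first is located by the following classical result.

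\begin{theorem}[\cite{Gro62,Pen63}, see also \cite{Rue}]\label{thm:classical}
The $b_n$ alternate in sign, and $\frac1{eC}\le\May\le\frac1C$.
\end{theorem}

\paragraph{The two radii}
Because the signs alternate, $p$ is singular at $z=-\May$. This singularity is not a phase transition, and one may hope that it disappears when the density is used as the variable. This motivates the conjecture that
\begin{equation}\label{eq:conj}
\Vir\ge\May\qquad\text{for every repulsive gas.}
\end{equation}
The conjecture is sometimes attributed to Groeneveld, though we know this attribution only at second hand. Discussions of the expected advantage of the virial series can be found in \cite{BM,Jan15,FN}.

\paragraph{Known results}
For hard rods, $\May=2/(eC)$ and $\Vir=2/C$. The virial series is also known to do better for hard hexagons \cite{Joy}, for a mean-field gas \cite{BM} and for mixtures of rods \cite{Jan15}. For general repulsive gases, Lebowitz and Penrose \cite{LP} proved $\Vir\ge0.1447/C$. Groeneveld \cite{Gro67} improved the constant to $0.2319$ and announced $0.2784$ without proof; see \cite{RT,Jan20}. Fern\'andez and Nguyen \cite{FN} and Jansen \cite{Jan20} gave bounds that use more information about $\Phi$. For hard disks, the gain in \cite{FN} over Groeneveld's proved bound is about $25\%$, whereas $\May\ge0.5107/C$ for that model \cite{FPS}.

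\subsection{Contributions}

We prove \eqref{eq:conj}.

\begin{theorem}\label{thm:main}
For every $d\ge1$ and every repulsive gas in $\R^d$,
\[
\Vir>\May .
\]
Moreover, $|B_n|\le\frac cn\May^{1-n}$ for all $n$, where $c$ is an absolute constant.
\end{theorem}

Thus every lower bound on $\May$ is also a lower bound on $\Vir$. For example, $\Vir>0.5107/C$ for hard disks, and $\Vir>1/(eC)$ always.

\paragraph{Method}
By Lagrange's formula, it suffices to find a contour around the origin, enclosing no zeros of partition functions, on which $|\rho|>\May$. Since $\rho(z)<z$ for $z>0$, such a contour has to leave the disk $|z|\le\May$. Outside this disk we use the idea of Bencs, Csikv\'ari, Srivastava and Vondr\'ak \cite{BCSV}. In logarithmic coordinates, the recurrence for ratios of partition functions is a convex combination followed by a map of one variable. Every convex set that contains $0$ and is invariant under this map therefore traps all the ratios.

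Two further ingredients are needed. Translation invariance turns a trapping region into an estimate for $1/\rho$. The ordering of $\R^d$ by one coordinate gives an upper bound on $\May$. Both estimates depend on the weight of triangles in the interaction, and we show that they are compatible for every value of this weight. The margins are only a few percent, so we track constants explicitly. The numerical claims involve finitely many values of elementary functions and can be checked with a calculator.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:trap} sets up trapping regions for gases. Section~\ref{sec:crit} reduces Theorem~\ref{thm:main} to the construction of a path, and Section~\ref{sec:mayer} bounds $\May$. Sections~\ref{sec:neg}, \ref{sec:imag} and \ref{sec:right} construct the three parts of the path.

\subsection{Related work}

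The continuum form of the tree recurrence is due to Michelen and Perkins \cite{MP}. They combined it with a convexity argument to prove analyticity of the pressure near $[0,e/C)$; see \cite{GJM} for recent progress on the positive axis. The exponential map that appears below also governs the large degree limit of the independence polynomial \cite{BBP}. Our trapping regions are modeled on those in Sections 6 and 8 of \cite{BCSV}.

The identity for $1/\rho$ in Lemma~\ref{lem:q} refines the classical bound $\rho\ge z/(1+Cz)$ and is close to the occupancy method \cite{DJPR}. The sign pattern of $1-z/\rho$ also underlies the work of Ramawadh and Tate \cite{RT}. Recurrences in a half space were used for lattice gases in \cite{SS,GK}. The expansion over mutually compatible neighbors in Section~\ref{sec:right} is the one behind the criteria of \cite{FP,FN}. Other approaches to density expansions can be found in \cite{JKT,Sco}.

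\section{Preliminaries}\label{sec:prelim}

\paragraph{Normalization}
Rescaling space multiplies both radii by the same factor, so we assume $C=1$. Put $R:=\May$ and $N:=1/R$. We use the increasing convex functions
\[
\ell(s):=\frac{e^s-1}{s},\qquad h(s):=\frac{e^s-1-s}{s^2}=\int_0^1t\,\ell(ts)\,dt .
\]

\paragraph{Triangles}
Write $y\succ x$ if the first coordinate of $y$ exceeds that of $x$. Let $f_x(y):=f(y-x)$, and split $f_x=f_x^++f_x^-$, where $f_x^+$ is the restriction of $f_x$ to $\{y\succ x\}$. Each part has integral $1/2$. Define
\[
\tau:=\iint f(y)f(y')f(y-y')\,dy\,dy',\qquad \sigma:=1-\tau,\qquad\phi:=1-\tfrac43\tau .
\]
By symmetry, the triangles $(0,y,y')$ whose lowest vertex is $0$ contribute $\tau/3$ to this integral. Hence
\begin{equation}\label{eq:half}
\iint f_x^\pm(y)f_x^\pm(y')\bigl(1-f(y-y')\bigr)\,dy\,dy'=\frac14-\frac\tau3=\frac\phi4 .
\end{equation}
In particular, $\phi\in[0,1]$ and $\sigma=(1+3\phi)/4\in[\frac14,1]$. We will compare both radii with the reciprocal of
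\[
M:=1.21+\tfrac12\sigma=1.335+\tfrac38\phi .
\]

\paragraph{Partition functions}
A \emph{weight} is a measurable function $a:\R^d\to[0,1]$ of bounded support. Its \emph{mass} is $\int a$. We set
\[
Z_a:=\sum_{n\ge0}\frac{z^n}{n!}\int\prod_ia(x_i)\prod_{i<j}\bigl(1-f(x_i-x_j)\bigr)\,dx,
\qquad k_a(x):=z\,\frac{Z_{a(1-f_x)}}{Z_a}.
\]
We call $z$ \emph{regular} if $Z_a\ne0$ for all weights and $\sup_{a,x}|k_a(x)|<\infty$. The letter $\Lambda$ denotes a cube centered at the origin, and also its indicator function.

\paragraph{The cluster expansion}
We use the following standard facts \cite{Gro62,Rue}. The Ursell functions $\omega_n$ satisfy $(-1)^{n-1}\omega_n\ge0$ and $b_n=\frac1{n!}\int\omega_n(0,x_2,\dots,x_n)$. As power series,
\[
\log Z_a=\sum_{n\ge1}\frac{z^n}{n!}\int\omega_n\prod_i a(x_i),\qquad
k_a(x)=\sum_{n\ge0}\frac{z^{n+1}}{n!}\int\omega_{n+1}(x,x_1,\dots,x_n)\prod_ia(x_i).
\]
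Consequently every $z$ with $|z|<R$ is regular. As a series in $-z$, the function $-k_a(x)$ has non-negative coefficients that increase with $a$. For $a=\Lambda\uparrow\R^d$ they tend to the coefficients of $-\rho$.

\section{A recurrence and its trapping regions}\label{sec:trap}

Let $g:\R^d\to[0,1]$ be measurable. Differentiating the series for $Z$ gives
\begin{equation}\label{eq:deriv}
\frac{d}{dt}Z_{a(1-tg)}=-z\int a(y)g(y)\,Z_{a(1-tg)(1-f_y)}\,dy .
\end{equation}
If $Z_b\ne0$ for all weights $b\le a$, it follows that
\begin{equation}\label{eq:rec}
\frac{Z_{a(1-g)}}{Z_a}=e^{-w(a,g)},\qquad w(a,g):=\int_0^1\!\!\int a(y)g(y)\,k_{a(1-tg)}(y)\,dy\,dt .
\end{equation}
In particular $k_a(x)=ze^{-w(a,f_x)}$, and $w(a,f_x)$ is a convex combination of $0$ and other values of $k$. The next observation replaces induction on the number of vertices of a graph.

\begin{observation}\label{obs:stab}
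Fix $z$ and $H,\nu_0>0$. Let $\nu\le\nu_0$, and suppose that $Z_b\ne0$ and $|k_b|\le H$ for all weights $b$ of mass at most $\nu$. If $\delta$ is small, then every weight $a$ of mass at most $\nu+\delta$ has $Z_a\neq0$. Moreover, $k_a$ and $w(a,g)$ are within $O(\delta)$ of $k_b$ and $w(b,g)$ for some $b$ of mass at most $\nu$. All constants depend only on $z,H,\nu_0$.
\end{observation}

\begin{proof}
Taking $g=1$ in \eqref{eq:rec} gives $|Z_b|\ge e^{-H\nu_0}$. By \eqref{eq:deriv}, $|Z_a-Z_b|\le|z|e^{|z|\int a}\int(a-b)$ whenever $b\le a$. Take $b$ to be a multiple of $a$ with $\int(a-b)\le\delta$, and apply these two estimates to each partition function involved.
\end{proof}

\begin{definition}
A \emph{trapping region} for $z$ is a compact convex set $K\subset\mathbb C$ such that $0\in K$ and $ze^{-w}\in K$ for all $w\in K$.
\end{definition}

Such a set is also a trapping region for $tz$, for every $t\in[0,1]$. The following is the analogue for gases of the criterion in Section 3 of \cite{BCSV}.

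\begin{theorem}\label{thm:trap}
If $K$ is a trapping region for $z$, then $z$ is regular and all $k_a(x)$ lie in $K$.
\end{theorem}

\begin{proof}
The claim holds for weights of mass $0$. Suppose that it holds up to mass $\nu\le\nu_0$, and take $\delta$ as in Observation~\ref{obs:stab}. Let $D=O(\delta)$ be the supremum of $\operatorname{dist}(k_a(x),K)$ over all $x$ and all weights of mass at most $\nu+\delta$.

For such a weight, put $m=\int af_x\le1$. The mass of $a(1-tf_x)$ exceeds $\nu$ only if $tm<\delta$. By convexity, $\operatorname{dist}(w(a,f_x),K)\le\delta D$. Since $ze^{-w}$ is Lipschitz near $K$, we get $D=O(\delta D)$. So $D=0$ for some $\delta>0$ that does not depend on $\nu$, and we can iterate.
\end{proof}

\section{A criterion for convergence of the virial series}\label{sec:crit}

For regular $z$, define
\[
q_\Lambda(z):=\int_0^1\!\!\int f(y)\,\frac{Z_{\Lambda(1-f_y)(1-tf)}}{Z_{\Lambda(1-f_y)}}\,dy\,dt,
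\qquad s(y):=\int f\,(1-f_y).
\]
Note that $0\le s\le1$ and $\int fs=\sigma$. At a regular point, the $|Z_b|$ with $b\le\Lambda$ are bounded away from zero, and they are equicontinuous in $z$. Hence $q_\Lambda$ is holomorphic near every regular point.

\begin{lemma}\label{lem:q}
In the disk $|z|<R$, the functions $q_\Lambda$ converge locally uniformly to a function $q$ with $1/\rho=1/z+q$. In terms of $u=-z$,
\[
1+zq=1-u-\sum_{n\ge2}a_nu^n,\qquad a_n\ge0,\qquad a_2=\frac\sigma2\ge\frac18,\qquad R+\sum_{n\ge2}a_nR^n\le1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $q_\Lambda$ is a series in $u$ with non-negative coefficients that increase with $\Lambda$. It is bounded by $\exp|\rho(-|z|)|$. So it converges, and its limit is $1+\sigma u/2+\cdots$. Integrating \eqref{eq:deriv} with $a=\Lambda$ and $g=f$ gives
\[
1-\frac{k_\Lambda(0)}z=\int_0^1\!\!\int_\Lambda f(y)\,k_\Lambda(y)\,\frac{Z_{\Lambda(1-f_y)(1-tf)}}{Z_{\Lambda(1-f_y)}}\,dy\,dt .
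\]
Since $k_\Lambda(y)\to\rho$ boundedly, $1-\rho/z=\rho q$. Finally, $1+zq=z/\rho$ is positive for $-R<z<0$, which gives the last inequality.
\end{proof}

\begin{definition}
A piecewise smooth path $\Gamma$ in $\{\Im z\ge0\}\setminus\{0\}$ is \emph{admissible} if $tz$ is regular for all $z\in\Gamma$ and $t\in[0,1]$, and
\[
\limsup_{\Lambda\uparrow\R^d}\ \max_{z\in\Gamma}\,|1/z+q_\Lambda(z)|<N .
\]
\end{definition}

\begin{theorem}\label{thm:crit}
If an admissible path $\Gamma$ joins the negative real axis to the positive real axis, then $\Vir>R$ and $n|B_n|\le\frac1\pi N^{n-1}\int_\Gamma|dz|/|z|$.
\end{theorem}

\begin{proof}
By Lagrange's formula and Lemma~\ref{lem:q},
\[
nB_n=[z^{n-1}](z/\rho)^{n-1}=\lim_\Lambda\frac1{2\pi i}\oint\bigl(1/z+q_\Lambda\bigr)^{n-1}\frac{dz}z,
\]
where the integral is over a small circle. The path $\Gamma$ and its mirror image form a closed curve that winds once around $0$. The function $q_\Lambda$ is holomorphic near the union of the segments from $0$ to this curve, so we may integrate over the curve instead. As $q_\Lambda(\bar z)=\overline{q_\Lambda(z)}$, the stated bound follows with $N$ replaced by a smaller number.
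\end{proof}

All our estimates of $q_\Lambda$ outside the disk use the following form of \eqref{eq:rec}.

\begin{observation}\label{obs:avg}
Let $z$ be regular, and let all $k_a(x)$ lie in a closed convex set $K\ni0$. Then $q_\Lambda=\E\,e^{-w}$ for random variables $T\in[0,1]$ and $w\in TK$. Here $\E T=\sigma/2$, and $\E F(T)\le\sigma\int_0^1F$ for every convex $F$ with $F(0)=0$.
\end{observation}

\begin{proof}
Take $t$ uniform in $[0,1]$ and, independently, $y$ with density $f$. Put $T=ts(y)$ and $w=w(\Lambda(1-f_y),tf)$. For the last claim, use $F(ts)\le sF(t)$.
\end{proof}

\section{An upper bound on the Mayer radius}\label{sec:mayer}

\begin{theorem}\label{thm:NM}
$N>M$.
\end{theorem}

The proof rests on an inequality for the density at the boundary of a half space.

\begin{lemma}\label{lem:alpha}
For every $r\in(0,R]$ there is an $\alpha\ge r$ such that
\begin{equation}\label{eq:alpha}
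\log\frac\alpha r\ge\frac\alpha2e^{J},\qquad\text{where }J:=\frac{r\phi}4e^{\alpha\sqrt\phi/3}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:alpha} keeps $\alpha$ bounded as $r\uparrow R$, so we may assume $r<R$. Let $\kappa_a(x):=-k_a(x)$ at $z=-r$. This is increasing in $a$, and it extends by monotone convergence to functions $a$ of unbounded support. Removing $f_x$ in the order of the first coordinate, rather than uniformly as in \eqref{eq:rec}, gives the recurrence of \cite{MP}:
\begin{equation}\label{eq:ord}
\kappa_a(x)=r\exp\int a(y)f_x(y)\,\kappa_{a(1-f_x1_{\prec y})}(y)\,dy .
\end{equation}
Indeed, the exponent is the integral over $t\in\R$ of the derivative of $\log Z_{a(1-f_x1_{\{y_1<t\}})}$.

Let $I_x$ be the indicator of $\{y\succ x\}$, and put $\alpha:=\kappa_{I_x}(x)$, which does not depend on $x$. Let $m(v):=\int_{y\succ v}f$. For $x\prec y$, the recurrence and monotonicity give
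\begin{equation}\label{eq:below}
\kappa_{I_y}(x)\ge re^{\alpha m(y-x)} .
\end{equation}
Next,
\[
\log\frac\alpha r=\int_{y\succ0}f(y)\,\kappa_{a_y}(y)\,dy,\qquad a_y:=I_0\,(1-f1_{\prec y})\ge I_y .
\]
Apply \eqref{eq:ord} to $\kappa_{a_y}(y)$. By monotonicity, the points above $y$ contribute at least $\log(\alpha/r)$ to the exponent. At the points $y-v$ with $0\prec v\prec y$, the remaining weight is at least $I_y$, so \eqref{eq:below} applies. Thus
\[
\kappa_{a_y}(y)\ge\alpha\exp\Bigl(r\int_{0\prec v\prec y}f(v)\bigl(1-f(y-v)\bigr)e^{\alpha m(v)}\,dv\Bigr).
\]
Let $\nu$ be the measure on $\{0\prec v\prec y\}$ with density $f(y)f(v)(1-f(y-v))$. By \eqref{eq:half}, its mass is $\phi/8$. Jensen's inequality for the probability density $2f_0^+$ gives
\[
\log\frac\alpha r\ge\frac\alpha2\exp\Bigl(2r\int e^{\alpha m(v)}d\nu\Bigr).
\]
The map $m$ sends $f_0^+(v)\,dv$ to Lebesgue measure on $[0,\frac12]$. Hence the image of $\nu$ under $m(v)$ has density at most $t$ at the point $t$, and
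\[
\int m(v)\,d\nu\ge\int_0^{\sqrt\phi/2}t^2\,dt=\frac\phi8\cdot\frac{\sqrt\phi}3 .
\]
A second use of Jensen's inequality gives \eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NM}]
Otherwise \eqref{eq:alpha} holds with $r=1/M$. With $\xi=\alpha e^J/2$, it reads
\begin{equation}\label{eq:xi}
\log(2M/e)\ge J+(\xi-1-\log\xi).
\end{equation}
So $M\ge e/2$ and $\alpha=2\xi e^{-J}\ge e\xi/M$. Put $t=\sqrt\phi$, $b=0.529t$ and $J_1=\phi e^b/(4M)\le0.2482$. Since $M\le1.71$, we have $J\ge J_1e^{b(\xi-1)}$.

If $\xi\ge1$, the right side of \eqref{eq:xi} is at least $J_1$. If $\xi\le1$, it is at least
\[
J_1-J_1b(1-\xi)+\tfrac12(1-\xi)^2\ge J_1-\tfrac12(J_1b)^2.
\]
In both cases,
\[
M\log(2M/e)\ge\tfrac14t^2e^{b}(1-0.035t^2)\ge\tfrac14t^2(1+0.529t+0.1t^2).
\]
On the other hand, $0\le M-e/2\le\delta:=0.375t^2-0.024$, so Taylor's formula gives $M\log(2M/e)\le\delta+\delta^2/e$. Subtracting and using $t^4\le t^3$, we obtain
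\[
0\ge0.0237-0.1184t^2+0.1055t^3 .
\]
The minimum of the right side over $t\ge0$ is attained at $t=0.748\ldots$ and exceeds $0.001$. This is a contradiction.
\end{proof}

From now on, a bound $|1/z+q_\Lambda|\le M$ is enough for the second condition of admissibility.

\section{The path in the vicinity of the negative real axis}\label{sec:neg}

In this section and the next we write $z=-X+iY=-re^{-i\eps}$, with $0\le\eps<\pi/2$.

\begin{theorem}\label{thm:neg}
There is an admissible path from the negative real axis to $-\frac12+\frac i2$.
\end{theorem}

We combine two estimates. The first comes from a trapping region.

\begin{lemma}\label{lem:left}
Let $A>0$ and $H=re^A$. Suppose that $H\le\pi-\eps$ and
\begin{equation}\label{eq:A}
re^s\cos(\eps+s\tan\eps)\le A\qquad\text{for }0\le s\le A .
\end{equation}
Then $K=\{k:\ 0\le\arg k\le\pi-\eps,\ \Re k\ge-A,\ |k|\le H\}\cup\{0\}$ is a trapping region for $z$, and
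\begin{equation}\label{eq:T}
|1/z+q_\Lambda|\le|1+1/z|+\sigma Hh(A).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=-\xi+i\eta\in K$ and $s=\max(\xi,0)$. Then $s\le A$ and $s\tan\eps\le\eta\le\pi-\eps$. The point $ze^{-w}$ has argument $\pi-\eps-\eta$ and modulus $re^\xi\le H$. Its real part is $-re^\xi\cos(\eps+\eta)$, which is at least $-A$ by \eqref{eq:A}. So $K$ is a trapping region.

For $w\in TK$ we have $|e^{-w}-1|\le|w|\,\ell(-\Re w)\le HT\ell(TA)$. Now Observation~\ref{obs:avg} gives \eqref{eq:T}.
\end{proof}

The left side of \eqref{eq:A} has derivative $re^s\cos(2\eps+s\tan\eps)/\cos\eps$. As long as $\eps+s\tan\eps\le\pi$, it therefore increases up to $s_0=(\pi/2-2\eps)\cot\eps$, where its value is $Ye^{s_0}$, and decreases afterwards.

The second estimate works inside the disk of convergence.

\begin{lemma}\label{lem:arc}
Suppose that $r\le0.58$, $\eps\le0.56$ and $\lambda:=rN<1$. Put $\omega=1+z-z^2/8$ and $\chi=\arg\omega$, and let
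\[
P(\lambda):=\Bigl(\lambda^2-r\lambda-\frac{r^2}8\Bigr)\max_{n\ge2}\ \lambda^{n-2}\sin^2\frac{\min(\pi,\,n\eps+\chi)}2 .
\]
If $P(\lambda)<\lambda-|\omega|$, then the arc of radius $r$ from $-r$ to $z$ is admissible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:q}, $1+zq$ is a convex combination of $\omega$ and the points $\omega-c_ne^{-in\eps}$ for $n\ge2$, where
\[
c_n=(1-R-R^2/8)\lambda^n=(\lambda^2-r\lambda-r^2/8)\lambda^{n-2}\in[0,|\omega|].
\]
For $0\le c\le m$ we have
\[
|m-ce^{i\vartheta}|=\sqrt{(m+c)^2-4mc\cos^2(\vartheta/2)}\le m+c\sin^2(\vartheta/2).
\]
Hence $|1+zq|\le|\omega|+P(\lambda)<rN$.

It remains to see that the bound $|\omega|+P(\lambda)$ increases with $\eps$. The real and imaginary parts of $\omega$ are non-negative and increasing. The angles $n\eps+\chi$ are increasing because $|d\chi/d\eps|\le(r+r^2/4)/(1-r-r^2/8)<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
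\emph{A curve.} Take $A=5/8$ and consider the curve
\[
r=\frac{Ae^{-A}}{\cos(\eps+A\tan\eps)},
\]
from $\eps=0$ until it reaches the line $X=1/2$. This happens at some $\eps\in(0.56,0.572)$, with $r<0.596$ and $Y<0.345$. Along the curve $2\eps+A\tan\eps<\pi/2$, so $A\le s_0$ and Lemma~\ref{lem:left} applies. As $e^Ah(A)<1.164$, it gives
\[
|1/z+q_\Lambda|\le|1+z|/r+1.164\,\sigma r .
\]
Let $G$ be the right side with $\sigma=1$. We claim that $G$ decreases along the curve. Since $\sin(13\eps/8)\ge1.48\sin\eps$ for $\eps\le0.572$,
\[
(\log r)'=\frac{r\sin(\eps+A\tan\eps)}{Ae^{-A}}\,(1+A\sec^2\eps)\ge7.18\,r\sin\eps .
\]
Also $r(\cos\eps-r)\ge r(0.84-r)\ge0.145$. So the derivative of $|1+z|^2$, which equals $2r\bigl(\sin\eps-(\cos\eps-r)(\log r)'\bigr)$, is non-positive. Thus $r$ increases and $|1+z|$ decreases. The claim follows because $|1+z|\ge r>1.164r^2$.

\emph{Reaching the curve.} Let $z_j$ be the point of the curve with $\eps=\eps_j$, as in the table. In row $j$ we set $\lambda_j=rN_{j-1}$. The values of $G$ and $P$ are rounded up, and the last column is rounded down.
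\[
\begin{array}{c|cccc|ccccc}
j&\eps_j&r&G&N_j&|\omega|&\chi&\lambda_j&P(\lambda_j)&\lambda_j-|\omega|\\\hline
0&0&0.3345&2.379&2.38\\
1&0.32&0.3871&2.115&2.12&0.6317&0.212&0.9213&0.280&0.289\\
2&0.41&0.4308&1.962&1.97&0.6186&0.310&0.9133&0.281&0.294\\
3&0.47&0.4741&1.852&1.86&0.6089&0.400&0.9340&0.315&0.324\\
4&0.51&0.5125&1.781&1.79&0.6035&0.479&0.9533&0.335&0.349\\
5&0.54&0.5484&1.7326&1.733&0.6011&0.552&0.9816&0.367&0.380\\
6&0.56&0.5766&1.706&1.335&0.6013&0.608&0.9993&0.381&0.397
\end{array}
\]
(The maximum in $P(\lambda_j)$ is attained at $n=8,6,5,5,5,5$ respectively.)

If $N>N_0$, the whole curve is admissible. Otherwise Theorem~\ref{thm:NM} gives $N_j<N\le N_{j-1}$ for some $j\in\{1,\dots,6\}$, and then $0.76\le|z_j|N\le\lambda_j$. In every row, $P(0.76)<0.1<0.76-|\omega|$. The function $P$ is convex on $[0.76,1]$, so the last two columns show that Lemma~\ref{lem:arc} applies at $z_j$. We follow its arc to $z_j$, and then the curve.

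For $j\le5$, the rest of the curve is admissible because $G\le N_j<N$ on it. For $j=6$ we have $|1+z|/r\le1.04$ and $G\le1.71$ there. Hence $|1/z+q_\Lambda|\le1.04(1-\sigma)+1.71\sigma\le M$.

\emph{The line $X=1/2$.} We continue vertically to $Y=1/2$. On this line $|1+1/z|=1$, and the left side of \eqref{eq:A} equals $e^s(\frac12\cos2sY-Y\sin2sY)$, which decreases in $Y$. We keep $A=5/8$ until $Y=0.345$, and then take
\[
A=0.585\text{ on }[0.345,0.4],\qquad A=0.53\text{ on }[0.4,0.48],\qquad A=0.51\text{ on }[0.48,0.5].
\]
At the three left endpoints, $Ye^{s_0}$ is less than $0.584$, $0.528$ and $0.501$, so \eqref{eq:A} holds. At $Y=0.345,\,0.4,\,0.48,\,0.5$, with the value of $A$ used just below that point, $Hh(A)$ is less than $0.707$, $0.706$, $0.709$ and $0.704$. So \eqref{eq:T} is at most $1+0.71\sigma\le M$ throughout.
\end{proof}

\section{The path up to the imaginary axis}\label{sec:imag}

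\begin{theorem}\label{thm:imag}
The polygonal path through $-\frac12+\frac i2$, $-\frac12+i$ and $\frac32i$ is admissible.
\end{theorem}

The bound \eqref{eq:T} is too weak here. We improve it by cutting the trapping region with an ellipse.

\begin{lemma}\label{lem:ellipse}
Let $\eps\ge\pi/4$, $0<X\le1/2$ and $re^X\le\pi-\eps$. Then $z$ has a trapping region. Suppose that $H\ge re^X$, $L\ge1$ and
\[
L\ge L(z):=r\exp\Bigl(\tfrac12(\tfrac\pi2-\eps)+(X-\tfrac Y2)_+\Bigr).
\]
Then $U:=|q_\Lambda|$ and $D:=|q_\Lambda-1|$ satisfy
\begin{gather}
U\le1+\sigma Xh(X),\qquad D+\tfrac12U\le\tfrac12+\sigma Lh(X),\label{eq:UD}\\
D\le\frac{(H-L)_+}{4L}+\sigma\Bigl(\frac L2+\frac{(L-1)^2}{6L}\Bigr).\label{eq:D}
\end{gather}
\end{lemma}

\begin{proof}
As $s_0\le0$, Lemma~\ref{lem:left} applies with $A=X$. Let $k=ze^{-w}$ with $w\in K$, and write the number $s$ from the proof of that lemma as $bX$, with $b\in[0,1]$. Then
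\[
|k|-\tfrac12\Re k\le re^{bX}\bigl(1-\tfrac12\sin\vartheta\bigr),\qquad\vartheta:=\eps+bY-\tfrac\pi2\in[-\tfrac\pi4,\tfrac\pi2].
\]
For $\vartheta\le1.2$, Taylor's formula gives $1-\frac12\sin\vartheta\le e^{-\vartheta/2}$, so the right side is at most $L(z)$. For $\vartheta>1.2$ it is at most $r\le L(z)$. Hence we may intersect $K$ with the convex set $\{|k|-\frac12\Re k\le L\}$.

Now take $w$ and $T$ as in Observation~\ref{obs:avg}, and put $\xi=-\Re w$ and $\Delta=|e^{-w}-1|$. We have
\[
\xi\le TX,\qquad|w|\le TH,\qquad|w|+\xi/2\le TL,\qquad\Delta\le|w|\,\ell(\xi).
\]
It follows that $|e^{-w}|\le e^{TX}$ and
\begin{equation}\label{eq:point}
\Delta+\tfrac12(e^\xi-1)\le TL\,\ell(\xi)\le TL\,\ell(TX).
\end{equation}
Taking expectations gives \eqref{eq:UD}.

For \eqref{eq:D}, suppose first that $\xi\ge0$. Then \eqref{eq:point} and $\ell(\xi)\le(1+e^\xi)/2$ give
\[
\Delta\le TL+\tfrac12(TL-1)(e^\xi-1)\le TL+\tfrac13(TL-1)_+ .
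\]
If $\xi<0$, put $j=(|w|-TL)_+\le T(H-L)_+$. Then $\xi\le-2j$, and so $\ell(\xi)\le1/(1+j)$. Therefore
\[
\Delta\le\frac{TL+j}{1+j}\le TL+j(1-TL)_+\le TL+\frac{(H-L)_+}{4L}.
\]
Adding the two error terms and taking expectations gives \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imag}]
We show that $|1/z+q_\Lambda|\le M$. The endpoint $\frac32i$ is covered by the proof of Theorem~\ref{thm:right}. On the path $r^2\ge X$. Since $2\Re q_\Lambda=1+U^2-D^2$ and $|\Im q_\Lambda|\le D$,
\[
|1/z+q_\Lambda|^2\le F(U,D):=\frac{1-X+(r^2-X)U^2+XD^2+2YD}{r^2}.
\]
The function $F$ is convex and increasing in each variable. So it is enough to bound $F$ at two \emph{corners}. These are the points where the bound on $D+U/2$ is an equality, together with either the bound on $U$ or the bound on $D$.

Each corner is an affine function of $\sigma$. Let $F_0$ and $F_1$ be the values of $F$ at a corner for $\sigma=0$ and $\sigma=1$. Since
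\[
M^2=1.21^2(1-\sigma)+1.71^2\sigma-\tfrac14\sigma(1-\sigma),
\]
convexity shows that $F\le M^2$ at this corner whenever
\begin{equation}\label{eq:chord}
F_0\le1.464,\qquad F_1\le2.924,\qquad F_0+F_1\le4.138 .
\end{equation}

\emph{The vertical segment.} Here $re^X<1.85<\pi-\eps$. The derivative of $\log L(z)$ in $Y$ is $(Y-\frac12)(\frac32-Y)/(2r^2)\ge0$. Evaluating at the right endpoints, we may take the following values.
\[
\begin{array}{c|cccc}
Y&H&L&D\le&D+U/2\le\\\hline
{[0.5,0.7]}&1.42&1.365&0.011+0.699\sigma&\\
{[0.7,0.8]}&1.56&1.38&0.033+0.708\sigma&0.5+0.821\sigma\\
{[0.8,1]}&1.85&1.41&0.079+0.725\sigma&0.5+0.839\sigma
\end{array}
\]
In the first row, $|1/z+q_\Lambda|\le1+D\le M$. In the other two rows we also use $U\le1+0.298\sigma$.

For $\sigma=1$, the corners of the second row are $(1.298,0.672)$ and $(1.16,0.741)$. At $Y=0.7$ they give $F_1<2.80$ and $F_1<2.89$. The corners of the third row are $(1.298,0.69)$ and $(1.07,0.804)$. At $Y=0.8$ they give $F_1<2.81$ and $F_1<2.88$. The bound $F_1<2.89$ persists for larger $Y$, because $r^2(F_1-2.89)$ is a concave quadratic in $Y$ with vertex at $D/(2.89-U^2)<0.7$. Finally, $F_0\le F(1,0.079)\le1.079^2<1.17$. So \eqref{eq:chord} holds.

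\emph{The slanted segment.} Here $Y=\frac32-X$ and $r^2=2.25-3X+2X^2$. The function $re^X$ is convex in $X$, since $r'\ge-1$ and $r+r''=r+9/(4r^3)>2$. Hence
\[
re^X\le1.5+0.69X\le\tfrac\pi2+\tfrac Xr\le\pi-\eps .
\]
The function $L(z)=re^{(\pi/2-\eps)/2}$ is convex in $z$, because it has the form $rE(\eps)$ with $E+E''>0$. Hence $L(z)\le1.5-0.18X$. By convexity we also have $h(X)\le0.5+0.19X$.

We use $L=1.5-0.18X$ in \eqref{eq:UD}, and $(H,L)=(1.85,1.5)$ in \eqref{eq:D}. At the first corner,
\[
F_0=|1+1/z|^2=(3.25-5X+2X^2)/r^2\le13/9 .
\]
For $\sigma=1$ this corner has $U^2=\ell(X)^2\le1+X+0.74X^2$ and $D=(L-X/2)h(X)\le0.75$. Expanding, we get
\[
r^2F_1\le5.5-3.6875X-0.335X^2-X^3(0.96-1.48X).
\]
Dropping the last term, we see that the remaining conditions in \eqref{eq:chord} follow from
\[
1.079-5.085X+6.183X^2\ge0\qquad\text{and}\qquad0.5605-3.7265X+6.611X^2\ge0 .
\]
Both quadratics have negative discriminant.

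For the second corner we relax the constraints to $D\le0.06+0.78\sigma$ and $D+U/2\le0.5+0.84\sigma$. The corner is then $(0.88,0.06)$ for $\sigma=0$ and $(1,0.84)$ for $\sigma=1$. Thus
\[
F_0\le0.775+\frac{1.18-1.89X}{r^2}\le1.3,\qquad F_1\le1+\frac{3.52-2.974X}{r^2}\le2.73,
\]
and \eqref{eq:chord} holds again.
\end{proof}

\section{The path in the right half plane}\label{sec:right}

We now write $z=re^{i\theta}$ with $0\le\theta\le\pi/2$, and put
\[
\gamma:=\tfrac\pi2-\theta,\qquad W:=2.01+2.4\,(\theta-\tfrac\pi3)_+,\qquad
v(\theta):=\tfrac16W+\tfrac38\phi=M-1+0.4\,(\theta-\tfrac\pi3)_+ .
\]

\begin{theorem}\label{thm:right}
The path that runs along the imaginary axis from $\frac32i$ to $i/v(\frac\pi2)$, and then along the curve $r=1/v(\theta)$ to the positive real axis, is admissible.
\end{theorem}

For small $\phi$ this path ends beyond $z=e$, so the map $w\mapsto ze^{-w}$ alone is not enough. We also use \eqref{eq:half}, which says that in this case most pairs of points in a half neighborhood exclude each other.

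\begin{lemma}\label{lem:right}
If $r\le1/v(\theta)$, then $z$ is regular, and $\Re k_a(x)\ge0$ and $|k_a(x)|\le r$ for all $a$ and $x$.
\end{lemma}

\begin{proof}
The conclusion implies $|Z_a|\ge1$, by \eqref{eq:rec} with $g=1$. So it passes to the limit $\theta\uparrow\pi/2$, and we assume $\gamma>0$. Set
\[
\beta:=\begin{cases}40^\circ&\theta\le30^\circ,\\ 2\gamma/3&30^\circ\le\theta\le80^\circ,\\ 0.45\gamma&\theta>80^\circ,\end{cases}
\qquad\mu:=\frac{\theta+\beta}2,\qquad m:=\frac r2,\qquad s:=m\sqrt\phi .
\]
The hypothesis on $r$ says that $s^2\le\frac43(m-\frac13Wm^2)$. Maximizing over $m$, we get
\begin{equation}\label{eq:opt}
s^2\le\frac1W,\qquad\psi m+cs^2\le\frac{(0.75\psi+c)^2}{cW}\quad\text{for }\psi,c>0 .
\end{equation}
In particular, $\sum_{n\ge3}s^n/n!\le0.201s^3\le0.142s^2$.

We prove by induction on the mass of $a$ that $Z_a\neq0$ and
\begin{equation}\label{eq:hyp}
-\gamma/2\le\Im w(a,f_x^\pm)\le\mu\qquad\text{for all }x.
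\end{equation}
Assume this up to mass $\nu$, and consider only such weights. Since $1-f_x=(1-f_x^+)(1-f_x^-)$, each value of $k$ has the form $ze^{-w}$, where $w$ is a sum of two terms as in \eqref{eq:hyp}. So all values of $k$ lie in the convex cone $\Sigma=\{-\beta\le\arg\le\pi/2\}$. By \eqref{eq:rec}, every $w(a,g)$ lies in $\Sigma$ too. Hence $|k|\le r$ and $|w(a,f_x^\pm)|\le m$. By Observation~\ref{obs:stab}, it suffices to show that \eqref{eq:hyp} then holds with a margin that depends only on $z$ and $\phi$.

Let $g=f_x^\pm$. Splitting $a=ag+a(1-g)$ in the series for $Z_a$ gives
\[
e^{w(a,g)}=1+\sum_{n\ge1}\frac1{n!}\int\prod_i(ag)(y_i)\prod_{i<j}\bigl(1-f(y_i-y_j)\bigr)\,k_1\cdots k_n\,dy,
\]
where $k_i=k_{b_i}(y_i)$ and $b_i=a(1-g)\prod_{j<i}(1-f_{y_j})$. Without the factors $k_i$, the $n$th integral is at most $1/2$ for $n=1$, and at most $(\phi/4)^{n/2}$ for $n\ge2$. For $n=2$ this is \eqref{eq:half}. For $n\ge3$, keep only the factors $1-f$ along an $n$-cycle. This bounds the integral by the trace of the $n$th power of the kernel $\sqrt{g(y)}\,(1-f(y-y'))\sqrt{g(y')}$, whose squared Hilbert--Schmidt norm is at most $\phi/4$.

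\emph{The lower bound in \eqref{eq:hyp}.} If $\theta>80^\circ$, then $m\le3/W<1.06$, and \eqref{eq:rec} gives $\Im w(a,g)\ge-m\sin\beta\ge-0.48\gamma$.

Let $\theta\le80^\circ$. The argument of $k_1$ lies in $[-\beta,\pi/2]$, and that of $k_1k_2$ lies in $[-2\beta,\pi]$. Moreover, $\sin(\beta-\frac\gamma2)\le0.35\sin\frac\gamma2$ and $\sin(2\beta-\frac\gamma2)\le\frac53\sin\frac\gamma2$. Hence
\[
\frac{\Im e^{w(a,g)+i\gamma/2}}{\sin(\gamma/2)}\ge1-0.35m-\Bigl(\frac56+\frac{0.201}{\sqrt W\sin(\gamma/2)}\Bigr)s^2 .
\]
The function $(W-1.414)\sqrt W\sin(\gamma/2)$ is decreasing on $[0,60^\circ]$ and log-concave on $[60^\circ,80^\circ]$, and it exceeds $0.21$ at $60^\circ$ and $80^\circ$. So the coefficient of $s^2$ is at most $c:=W-0.58\ge1.43$. Since $(0.2625+c)^2<cW$, \eqref{eq:opt} shows that the right side is positive. This gives the required margin.

\emph{The upper bound in \eqref{eq:hyp}.} For $n=1,2$, let $\psi_n>0$ be an upper bound on $r^{-n}\Im(e^{-i\mu}k_1\cdots k_n)$. Considering $\Im e^{w(a,g)-i\mu}$, we see that it suffices to prove
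\begin{equation}\label{eq:up}
\psi_1m+(\tfrac12\psi_2+0.142)s^2<\sin\mu .
\end{equation}
Let $\beta\le\beta'<\pi/2$. Concavity of $\log\sin$ gives $\sin t\le\sin\beta'\,e^{(t-\beta')\cot\beta'}$ for $|t|\le\pi$. Every $w\in\Sigma$ satisfies $\Re w\ge-\Im w\cot\beta'$. So we may take
\[
\psi_n=\sin\beta'\,\exp\bigl((n\theta-\mu-\beta')\cot\beta'\bigr).
\]
We may also take $\psi_2=1$, in which case we apply \eqref{eq:opt} with $c=0.642$. There are three cases.
\begin{enumerate}
\item $30^\circ\le\theta\le60^\circ$. Take $\psi_2=1$ and $\beta'=\beta\in[20^\circ,40^\circ]$. Then $\mu=45^\circ-\beta/4$ and $\psi_1=\sin\beta\exp(\frac14(\pi-9\beta)\cot\beta)$. The derivative of $\psi_1$ in $\beta$ has the sign of the increasing function $9\beta-\pi-2.5\sin2\beta$, so on any interval $\psi_1$ is largest at an endpoint. For $\beta\ge24^\circ$ we get $\psi_1\le0.286$, and the left side of \eqref{eq:up} is less than $0.569<\sin35^\circ\le\sin\mu$. For $\beta\le24^\circ$ we get $\psi_1\le0.3421$, and it is less than $0.626<\sin39^\circ\le\sin\mu$.

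\item $\theta\le30^\circ$. Take $\beta'=40^\circ$ for both $\psi_1$ and $\psi_2$. The left side of \eqref{eq:up} is then convex in $\theta$ and the right side is concave, so we check the endpoints. At $30^\circ$ we have $\psi_2<1$, and the first case applies. At $0$ we have $\psi_1=\psi_2<0.185$, and \eqref{eq:opt} gives the bound $0.3<\sin20^\circ$.

\item $\theta\ge60^\circ$. Take $\psi_2=1$ and $\beta'=\theta-\mu\ge\beta$. By \eqref{eq:opt}, we need
\[
0.75\sin(\theta-\mu)+0.642<\sqrt{0.642\,W\sin\mu}.
\]
On each of $[60^\circ,80^\circ]$ and $[80^\circ,90^\circ]$, both sides are concave. Replace the left side by its tangent at the left endpoint. It then remains to check the endpoints. These give $0.899<0.910$ and $1.104<1.120$ on the first interval, and $1.102<1.108$ and $1.177<1.217$ on the second.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
For $z=ir$ with $r\le3/2$, the quarter disk $\{|k|\le r,\ \Re k\ge0,\ \Im k\ge0\}$ is a trapping region. Together with Lemma~\ref{lem:right}, this gives the required regularity. It also shows that on the whole path $q_\Lambda=\E e^{-w}$, with $\Re w\ge0$ and $|w|\le Tr<\pi$. Put $v=1/r$. For $\theta\le\pi/3$ we get $|1/z+q_\Lambda|\le v+1=M$.

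On the rest of the path we use
\begin{equation}\label{eq:sq}
|1/z+e^{-w}|^2\le v^2+1+2v\bigl(\sin(\gamma+\Im w)\bigr)_+ .
\end{equation}
On the imaginary axis, the expectation of the right side is at most $v^2+1+\sigma$. This is at most $M^2$, because there $v\le\max(\frac23,\,0.42+\frac\sigma2)$.

Finally, let $\theta=\pi/3+x$ with $0\le x\le\pi/6$. Since $\sin t\le0.221+0.625t$ for $t\ge0$, the expectation of \eqref{eq:sq} is at most
\[
1+v^2+v\,(1.0965-1.25x)+0.625\sigma .
\]
Substitute $v=M-1+0.4x$ and $\sigma=2M-2.42$. Then $M^2$ exceeds this bound by
\[
0.2625-(M-1)(0.3465-0.45x)-0.4386x+0.34x^2\ge0.016-0.12x+0.34x^2>0,
\]
where we used $M\le1.71$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The paths of Theorems~\ref{thm:neg}, \ref{thm:imag} and \ref{thm:right} together form an admissible path from the negative real axis to the positive real axis. It lies in the annulus $\frac13\le|z|\le3$, and its length is bounded by an absolute constant. Now apply Theorem~\ref{thm:crit}.
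\end{proof}

\end{document}
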